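\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\T}{{\mathbb T}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Liouville theorem for Moser's equation]{A gradient estimate and a Liouville theorem for all solutions of Moser's periodic semilinear equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider arbitrary, not necessarily minimal, solutions of
\[\Delta u=F_u(x,u),\]
where $F$ is smooth and periodic in all variables. We first prove that they satisfy the interior gradient estimate of harmonic functions, up to an additive constant independent of the radius. This extends to every dimension the theorem of Moser, Levi and You on pendulum-type equations. We then show that an entire solution of polynomial growth either has bounded gradient or equals $P+O(\log|x|)$ for a harmonic polynomial $P$ of degree at least two. The error is bounded unless $P$ is essentially two-dimensional, in which case the logarithm can be present. Every $P$ occurs.
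\end{abstract}

\maketitle

\section{Introduction and Main Results}

Moser \cite{m1} extended Aubry--Mather theory to variational problems on a torus. The model equation of his theory is
\begin{equation}\label{eq}
\Delta u=F_u(x,u),\qquad x\in\R^n,
\end{equation}
where $F$ is of class $C^\infty$ and has period $1$ in each of its $n+1$ variables. A solution is \emph{minimal} if it minimizes $\int\frac12|\nabla u|^2+F(x,u)$ with respect to compactly supported perturbations. Moser proved that a minimal solution whose graph does not cross its integer translates is Lipschitz and stays at bounded distance from a linear function, and that every linear function arises. We refer to Bangert \cite{ba} and Rabinowitz and Stredulinsky \cite{rs} for the further development of this theory.

For linear equations with periodic coefficients one also understands faster growth. Avellaneda and Lin proved a gradient estimate valid on all scales \cite{al1} and showed that the solutions of polynomial growth correspond to the polynomial solutions of the homogenized equation \cite{al2}. Moser and Struwe \cite{ms} returned to this theorem, and treated linear growth for some nonlinear Lagrangians which do not depend on $u$.

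For \eqref{eq}, Byeon and Rabinowitz asked whether there is a solution at bounded distance from any given harmonic function; see \cite{ww}. When $n=2$ and $F=F(u)$ is even, Wang and Wei \cite{ww} constructed solutions asymptotic to $\mathrm{Re}\,z^d$, with a bounded error for $d\ge4$. Behind these examples lies a classification problem.

\medskip
\noindent{\em Question: do the harmonic polynomials account for all solutions of \eqref{eq} with superlinear polynomial growth, and does each of them occur?}
\medskip

We show that the answer is yes, in every dimension and for every $F$. No minimality, stability, symmetry or smallness is assumed. Our first result is an a priori estimate.

\begin{thm}\label{thm1}
There are constants $C_0=C_0(n)$ and $C_1=C_1(n,F)$ such that every solution of \eqref{eq} in a ball $B_R(x_0)$ satisfies, for all $q\in\R^n$,
\begin{equation}\label{grad}
|\nabla u(x_0)-q|\le \frac{C_0}{R}\,\osc_{B_R(x_0)}(u-q\cdot x)+C_1 .
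\end{equation}
\end{thm}

The point is that $C_1$ does not depend on $R$; linear theory gives $C_1\sim R$. Equivalently, all critical points of $\int\frac12|\nabla u|^2+F(x/\varepsilon,u/\varepsilon)$ obey an interior Lipschitz estimate which is uniform in $\varepsilon$.

Our second result is the Liouville theorem. We call a harmonic polynomial \emph{planar} if it is the sum of a linear function and a polynomial in two linear forms.

\begin{thm}\label{thm2}
Let $u$ be a solution of \eqref{eq} in $\R^n$ with $|u(x)|\le C(1+|x|)^N$ for some $C$ and $N$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] $|\nabla u(x)-\nabla u(y)|\le C(n,F)$ for all $x,y\in\R^n$.
\item[(ii)] There is a harmonic polynomial $P$ of degree at least $2$ such that $v=u-P$ satisfies
\begin{equation}\label{log}
|\nabla v|\le C,\qquad |v(x)-v(y)|\le C\log(2+|x-y|),
\end{equation}
where $C=C(n,F,P)$.
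\end{enumerate}
In case {\rm(ii)} the following improved estimates hold. If $P$ is not planar, then $v$ is bounded. If $n=2$, then $v-c\log(1+|x|)$ is bounded for some constant $c$.
\end{thm}

In particular no solution has a growth rate such as $|x|\log\log|x|$, $|x|^{3/2}$ or $|x|^2\log|x|$. When $n=1$ the growth hypothesis is automatic and (ii) is impossible. Theorem \ref{thm2} then says that every solution of $\ddot u=F_u(t,u)$ has bounded velocity. This is the theorem of Moser \cite{m3}, Levi \cite{le} and You \cite{yo}, which rests on the fact that KAM curves separate a two-dimensional phase space. Alternative (i) shows that, although there is no such phase space for $n\ge2$, the slope of a solution still cannot drift to infinity. To our knowledge Theorems \ref{thm1} and \ref{thm2} are new for $n\geq2$ even for the sine-Gordon equation.

The last theorem gives the converse, and shows that \eqref{log} is optimal.

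\begin{thm}\label{thm3}
{\rm(a)} For every harmonic polynomial $P$ of degree at least $2$ there is a minimal solution $u=P+v$ of \eqref{eq} satisfying \eqref{log}. If $n=2$, or if $P$ is not planar, it can be chosen with $v$ bounded.

{\rm(b)} For small $\varepsilon>0$, the equation $\Delta u=\varepsilon\cos2\pi u$ has a solution in $\R^2$ of the form $x_1x_2+c\log(1+|x|)+O(1)$ with $c\neq0$.
\end{thm}

\begin{rmk}
Part {\rm(a)} answers the question of Byeon and Rabinowitz, with $F$ depending on $x$, for all polynomials in the plane and all non-planar polynomials in higher dimensions. For planar $P$ and $n\ge3$ we obtain only \eqref{log}. We do not describe the solutions in {\rm(i)} further, and we do not treat Moser's general quasilinear equation.
\end{rmk}

The main idea is the following. By KAM theory, most large slopes carry a foliation by solutions \cite{m2,m3}. The exceptional slopes are dense, but their coordinate projections are sparse, on every scale, near each point of certain hyperplanes. We show that this suffices to approximate any solution by harmonic functions, with an error proportional to the distance from its slope to such a hyperplane. As a result the slope never crosses the hyperplane when one passes from a large scale to a small one. These hyperplanes take over the role of the KAM curves. The compactness scheme is that of \cite{al1}, and our use of test functions with restricted gradients is in the spirit of Savin \cite{sa} and Imbert and Silvestre \cite{is}. For Theorem \ref{thm2} we also use the oscillation of $F_u(x,u)$ where $\nabla u$ is large, as was done in \cite{ww}.

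Section 2 constructs the foliations and Section 3 proves Theorem \ref{thm1}. The alternative in Theorem \ref{thm2} is proved in Section 4, the improved estimates in Section 5, and Theorem \ref{thm3} in Section 6. We write $f=F_u$. Subtracting a function of $x$ from $F$, we assume that $\int_0^1F(x,s)\,ds=0$.

\section{Foliations with large slope}

Let $(x,\theta)$ be coordinates on $\T=\R^{n+1}/\Z^{n+1}$. For $p\in\R^n$ put $D=\nabla_x+p\,\partial_\theta$. Given $0<\eta\le1/8$, we call $p$ \emph{$\eta$-good} if there is $w\in C^2(\T)$ with
\begin{equation}\label{hull}
D\cdot Dw=f(x,\theta+w),\qquad \sum_{|\alpha|\le2}\sup|\partial^\alpha w|\le\eta .
\end{equation}
With $U=\theta+w$, the graphs of the solutions $U(x,p\cdot x+t)$, $t\in\R$, then foliate $\R^{n+1}$.

The next result is a version of Moser's theorem \cite{m2,m3}, and the linear step goes back to Kozlov \cite{ko}. We give the proof because we need uniformity in $p$.

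\begin{prop}\label{kam}
For $\gamma,\eta\in(0,1/8]$ there is $M_0$ such that $p$ is $\eta$-good whenever $|p|\ge M_0$ and
\begin{equation}\label{dc}
|mp-k|\ge\gamma m^{-3}\quad\text{for all integers }m\ge1\text{ and all }k\in\Z^n .
\end{equation}
\end{prop}

\begin{proof}
On the Fourier mode $\kappa=(k,m)\neq0$ the operator $D$ acts by $2\pi i(k+mp)$, and $|k+mp|\ge\gamma|\kappa|_1^{-3}$. Put $\|g\|_r=\sum|\hat g(\kappa)|e^{2\pi r|\kappa|_1}$. This is an algebra norm. It dominates the supremum on the complex strip $S_r=\{\max_i|\mathrm{Im}\,z_i|<r\}$, and for $r'<r\le1$ we have $\|\partial^\alpha g\|_{r'}\le C_\alpha(r-r')^{-|\alpha|-n-1}\sup_{S_r}|g|$.

Let $N$ be a large integer, let $r_0\le\eta/2$ be small, and put $r_j=2^{-j}r_0$. Constants $C$ below are independent of $p$, $j$ and $r_0$. Let $F_j$ be the truncation of the Fourier series of $F$ to $|\kappa|_1\le1/r_j$, and let $f_j=\partial_\theta F_j$. On $S_{2r_j}$,
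\[|\partial_\theta^2f_j|\le C,\qquad |f_{j+1}-f_j|\le Cr_j^{N+1}.\]
We construct real analytic $w_j$ such that, with $E_j=D\cdot Dw_j-f_j(x,\theta+w_j)$,
\begin{equation}\label{ind}
\sum_{|\alpha|\le2}\|\partial^\alpha w_j\|_{r_j}\le2r_0-r_j,\qquad \sup_{S_{r_j}}|E_j|\le r_j^N .
\end{equation}
The first bound gives $|\mathrm{Im}\,w_j|\le r_j$ on $S_{r_j}$, so the compositions below are evaluated in $S_{2r_j}$.

Take $w_0=(D\cdot D)^{-1}f_0$. The finitely many modes of $f_0$ have $m\neq0$, so $w_0\to0$ in every norm as $|p|\to\infty$. Hence \eqref{ind} holds for $j=0$ if $|p|\ge M_0(r_0)$.

Given $w=w_j$, write $r=r_j$, $E=E_j$, $U=\theta+w$ and $a=U_\theta$. The function $aE$ has mean zero, because $\int_\T aD\cdot Dw=-\int_\T Dw\cdot Dw_\theta=0$ and $af_j(x,U)=\partial_\theta[F_j(x,U)]$. We solve
\begin{equation}\label{lin}
D\cdot(a^2Dz)=-aE .
\end{equation}
Let $\Pi=D(D\cdot D)^{-1}D\cdot$. It projects each Fourier coefficient of a vector field orthogonally onto the direction of $k+mp$ and kills the mean, so its norm is at most $1$. Since $\|a^2-1\|_r\le1/2$, the equation
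\[Z+\Pi\big((a^2-1)Z\big)=-D(D\cdot D)^{-1}(aE)\]
is solved by a Neumann series in the norm $\|\cdot\|_{3r/4}$. Its solution lies in the range of $\Pi$, so $Z=Dz$ with $z=(D\cdot D)^{-1}D\cdot Z$, and $z$ solves \eqref{lin}. These formulas use only lower bounds for $|k+mp|$. Hence, for some $\mu=\mu(n)\ge1$, the functions $z$ and $h=az$ satisfy
\[\|z\|_{r/2}+\sum_{|\alpha|\le2}\|\partial^\alpha h\|_{r/2}\le Cr^{N-\mu}.\]
Put $w_{j+1}=w+h$. From \eqref{lin} and $E_\theta=D\cdot Da-\partial_\theta f_j(x,U)a$ we get $D\cdot Dh-\partial_\theta f_j(x,U)h=-E+zE_\theta$. Therefore, on $S_{r/2}$,
\[|E_{j+1}|\le|zE_\theta|+C|h|^2+Cr^{N+1}\le Cr^{2N-2\mu}+Cr^{N+1}.\]
With $N\ge2\mu+2$ and $r_0$ small, \eqref{ind} follows for $j+1$. The $w_j$ converge in $C^2(\T)$ to a solution of \eqref{hull}.
\end{proof}

The hyperplanes mentioned in the introduction are those making up the set
\[\mathcal W(M)=\{p\in\R^n:\ p_l\in\sqrt2+\Z\ \text{ and }\ |p_l|\ge M\ \text{ for some }l\}.\]

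\begin{lem}\label{wall}
For each $\eta\in(0,1/8]$ there is $M(\eta)$ such that every $p\in\mathcal W(M(\eta))$ is $\eta$-good and has the following property. For all $\delta>0$ and all $i$, the set
\[\{q_i:\ q\in B_\delta(p),\ q\text{ is not }\eta\text{-good}\}\subset\R\]
has outer measure at most $\eta\delta$.
\end{lem}

\begin{proof}
Let $\gamma=\eta/200$ and $M(\eta)=8M_0/\eta$. Since $|p_l-k_l/m|\ge1/(4m^2)$ for all $k_l$ and $m$, the vector $p$ satisfies \eqref{dc} and is good.

If $B_\delta(p)$ contains a point with $|q|<M_0$, then $\delta\ge M(\eta)/2$. Such points therefore contribute at most $2M_0\le\eta\delta/2$. Any other point of $B_\delta(p)$ which is not good satisfies $|q-k/m|<\gamma m^{-4}$ for some $k$ and $m$. Comparing $l$-th coordinates gives $1/(4m^2)<\delta+1/(8m^2)$, that is, $8\delta m^2>1$. For such an $m$ there are at most $2\delta m+2\le18\delta m^2$ possible values of $k_i$. So these points contribute at most $\sum_m36\gamma\delta m^{-2}\le\eta\delta/2$.
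\end{proof}

\section{Proof of Theorem \ref{thm1}}

In this section we first approximate solutions by harmonic functions, and then iterate. We begin with solutions at bounded distance from a plane of good slope.

\begin{lem}\label{small}
Let $\eta_j\to0$, let $p_j$ be $\eta_j$-good, and let $u_j$ solve \eqref{eq} in $B_{r_j}(x_j)$, where $r_j>0$ is arbitrary. For constants $c_j$ put
\[g_j(y)=u_j(x_j+r_jy)-r_jp_j\cdot y-c_j,\qquad y\in B_1 .\]
\begin{enumerate}
\item[(a)] If the $g_j$ are uniformly bounded, a subsequence converges locally uniformly to a harmonic function.
\item[(b)] Let $Q$ be a quadratic polynomial with $g_j(0)=Q(0)$. If $g_j\le Q$ in $B_1$ for all $j$, then $\Delta Q\ge0$. If $g_j\ge Q$ in $B_1$ for all $j$, then $\Delta Q\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p$ be $\eta$-good and let $u$ be a solution. Define $v$ by $u=U(x,p\cdot x+v)$, and put $a=U_\theta$ and $b(x)=a(x,p\cdot x+v(x))$. By \eqref{hull},
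\[a\Delta v+2Da\cdot\nabla v+a_\theta|\nabla v|^2=0,\]
which is the same as $\dv(b^2\nabla v)=aa_\theta|\nabla v|^2$. This equation keeps its form under dilations. We thus obtain functions $v_j$ and $b_j$ on $B_1$ with
\begin{equation}\label{veq}
|v_j-g_j|\le\eta_j,\quad |b_j-1|\le\eta_j,\quad |\dv(b_j^2\nabla v_j)|\le2\eta_jb_j^2|\nabla v_j|^2 .
\end{equation}

(a) Test \eqref{veq} with $\zeta^2(v_j-k)_\pm$, where $\zeta$ is a cutoff and $|k|\le\sup|v_j|$. For large $j$ the right-hand side is absorbed, so the $v_j$ lie in a fixed De Giorgi class. They are therefore locally bounded in $H^1$ and in a H\"older space, and by \eqref{veq} every limit is harmonic.

(b) Suppose $g_j\le Q$. The function $s_j=(e^{2\eta_jv_j}-1)/(2\eta_j)$ satisfies $\dv(b_j^2\nabla s_j)\ge0$, $s_j\le Q+o(1)$ and $s_j(0)\to Q(0)$. Let $h_j$ solve $\dv(b_j^2\nabla h_j)=0$ in $B_{1/2}$ with boundary values $Q$. Then $s_j(0)\le h_j(0)+o(1)$. The $h_j$ converge to the harmonic extension of $Q$ in $H^1$, hence locally uniformly by De Giorgi's estimate. Thus $Q(0)$ is at most the mean of $Q$ over $\partial B_{1/2}$, and $\Delta Q\ge0$. The other case is symmetric.
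\end{proof}

The key step is that, for slopes in $\mathcal W(M)$, no upper bound on the distance from the plane is needed.

\begin{prop}\label{approx}
For every $\varepsilon>0$ there is $M$ with the following property. Let $p\in\mathcal W(M)$, $R>0$ and $A\ge1$. If $u$ solves \eqref{eq} in $B_R(x_0)$ and $\osc_{B_R(x_0)}(u-p\cdot x)\le A$, then there is a harmonic function $h$ with $|u-h|\le\varepsilon A$ in $B_{R/2}(x_0)$.
\end{prop}

\begin{proof}
Call a sequence \emph{admissible} if it has the form
\[g_j(y)=A_j^{-1}\big(u_j(x_j+R_jy)-R_jp_j\cdot y-c_j\big),\]
where the $u_j$ are solutions, $A_j\ge1$, $p_j\in\mathcal W(M(\eta_j))$ and $\eta_j\to0$. It suffices to show that an admissible sequence with $0\le g_j\le1$ in $B_1$ has a subsequence converging locally uniformly to a harmonic function. If $A_j$ has a bounded subsequence, this is Lemma \ref{small}(a). So we assume $A_j\to\infty$.

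\smallskip
\emph{Step 1. If an admissible sequence with $A_j\to\infty$ converges locally uniformly to $g$ on an open set, then $g$ is harmonic.}

We show that $g$ is a viscosity subsolution; the other inequality is symmetric. Suppose that $Q$ is quadratic, that $\Delta Q<0$, and that $g-Q$ attains a strict maximum over a closed ball $B$ at its center. Choose $i$ with $\partial_{ii}Q=-\mu<0$, and put $t(y)=\partial_iQ(y)/\mu$. This function is affine and $\partial_it=-1$.

There is $s_0>0$ such that, for $|s|\le s_0$ and large $j$, the function $g_j-Q-st$ attains its maximum over $B$ at a point $y_j(s)$ of the concentric ball of half the radius. Comparing two values of $s$ shows that $t(y_j(s))$ is nonincreasing in $s$. The vectors $\xi_j(s)=\nabla(Q+st)(y_j(s))$ have length less than a constant $K$. Their $i$-th component is $\mu\,t(y_j(s))-s$, so
\[|\xi_{j,i}(s)-\xi_{j,i}(s')|\ge|s-s'| .\]
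Put $q_j(s)=p_j+(A_j/R_j)\,\xi_j(s)$. By Lemma \ref{wall} with $\delta=KA_j/R_j$, the set of $s$ for which $q_j(s)$ is not $\eta_j$-good has outer measure at most $K\eta_j$. For large $j$ we can therefore choose $s_j\in[-s_0,s_0]$ so that $q_j=q_j(s_j)$ is $\eta_j$-good.

Let $\tilde x_j=x_j+R_jy_j(s_j)$ and $r_j=R_jA_j^{-1/2}$. For large $j$ the maximum property gives
\[u_j(\tilde x_j+r_jz)-u_j(\tilde x_j)-r_jq_j\cdot z\le\tfrac12\nabla^2Q(z,z),\qquad z\in B_1 .\]
Lemma \ref{small}(b) yields $\Delta Q\ge0$, a contradiction.

\smallskip
\emph{Step 2. Compactness.} We use a scaling argument as in \cite{si}. Let $d(y,y')=\min(1-|y|,1-|y'|)$ and
\[N_j=\sup_{y\neq y'\in B_1}\Big(\frac{d(y,y')}{|y-y'|}\Big)^{1/2}\Big(|g_j(y)-g_j(y')|-A_j^{-1}\Big).\]
Each $N_j$ is finite by the interior gradient estimate for Poisson's equation. If $N_j$ is bounded above along a subsequence, the Arzel\`a--Ascoli argument and Step 1 finish the proof.

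Otherwise choose $y_j,y_j'$ where the expression is at least $N_j/2$. Put $\rho_j=|y_j-y_j'|$, $d_j=d(y_j,y_j')$ and $\beta_j=|g_j(y_j)-g_j(y_j')|$. Then $A_j^{-1}<\beta_j\le1$ and $d_j/\rho_j\to\infty$. The sequence
\[\hat g_j(z)=\beta_j^{-1}\big(g_j(y_j+\rho_jz)-g_j(y_j)\big)\]
is admissible, with $\hat A_j=A_j\beta_j\ge1$, and
\[|\hat g_j(z)-\hat g_j(z')|\le\hat A_j^{-1}+3|z-z'|^{1/2}\quad\text{for }|z|,|z'|\le d_j/(2\rho_j).\]
A subsequence converges locally uniformly in $\R^n$ to a harmonic function $\hat g$. This follows from Lemma \ref{small}(a) if $\hat A_j$ has a bounded subsequence, and from the last inequality and Step 1 if not. Since $|\hat g(z)|\le1+3|z|^{1/2}$, the function $\hat g$ is constant. But $\hat g(0)=0$ and $|\hat g|=1$ at some point of $\partial B_1$, which is a contradiction.
\end{proof}

From now on balls are centered at $x_0$, and $E(q,R)=R^{-1}\osc_{B_R}(u-q\cdot x)$. Let $p\in\mathcal W(M)$, $0<\tau\le1/4$, and $A\ge\max\{1,\,R\,E(q,R)+2R|p-q|\}$. Take $h$ from Proposition \ref{approx} and put $q'=\nabla h(x_0)$. The interior estimates for $h-q\cdot x$ give
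\begin{equation}\label{step}
\begin{aligned}
|q'-q|&\le C_n\big(E(q,R)+\varepsilon A/R\big),\\
E(q',\tau R)&\le C_n\big(\tau E(q,R)+\varepsilon A/(\tau R)\big).
\end{aligned}
\end{equation}
We take $C_n\ge1$ so large that also
\begin{equation}\label{poisson}
|\nabla u(x_0)-q|\le C_nE(q,r)+C_nr\sup|f|\qquad(0<r\le R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm1}]
Fix $\tau=1/(4C_n)$, $\varepsilon=\tau^3/3$ and the corresponding $M$. Fix an index $i$ and put $E=E(q,R)$. Choose $\omega\in\sqrt2+\Z$ with $|\omega|\ge M$ and
\[E/\tau<\omega-q_i\le E/\tau+2M+3 .\]
Let $R_k=\tau^kR$. Starting from $q^0=q$, we construct vectors $q^k$ such that
\begin{equation}\label{cone}
d_k:=\omega-q^k_i>0,\qquad E(q^k,R_k)\le\tau d_k .
\end{equation}
Suppose that \eqref{cone} holds and $3d_kR_k\ge1$. Let $p\in\mathcal W(M)$ be obtained from $q^k$ by replacing its $i$-th coordinate with $\omega$. Apply \eqref{step} with $A=3d_kR_k$. We get $q^{k+1}$ with $|q^{k+1}-q^k|\le d_k/2$ and $E(q^{k+1},R_{k+1})\le\tau d_k/2$. Thus $d_k/2\le d_{k+1}\le3d_k/2$, and \eqref{cone} holds for $k+1$.

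Since $d_kR_k$ decreases geometrically, we reach an index $k$ with $3d_kR_k<1$. Apply \eqref{poisson} with $q^k$ and $r=\min(R_k,1)$. If $R_k\le1$ then $E(q^k,r)\le\tau d_k$, and if $R_k>1$ then $E(q^k,r)\le\tau d_kR_k\le1$. In both cases $|\nabla u(x_0)-q^k|\le d_k/4+C$, so
\[\partial_iu(x_0)\le\omega+C\le q_i+E/\tau+2M+3+C .\]
The lower bound follows in the same way with $\omega<q_i$.
\end{proof}

\begin{cor}\label{subq}
If $u$ is an entire solution and $|u|\le C(1+|x|)^{2-\sigma}$ for some $\sigma\in(0,1]$, then alternative {\rm(i)} of Theorem \ref{thm2} holds.
\end{cor}

\begin{proof}
Let $e(R)=\min_qE(q,R)$, with $x_0=0$. Choose $\tau\le1/4$ with $2C_n\tau\le\tau^{1-\sigma/2}$, and take $\varepsilon=\tau^2$. Every $q$ lies within $2M+3$ of $\mathcal W(M)$. So \eqref{step}, with $A=R(e(R)+4M+6)$, gives
\[e(\tau R)\le\tau^{1-\sigma/2}e(R)+C(n,F,\sigma)\qquad(R\ge1).\]
We have $e(R)=O(R^{1-\sigma})$. Iterating from the radius $\tau^{-k}R$ and letting $k\to\infty$, we get $e(R)\le C(n,F,\sigma)$ for all $R\ge1$. By \eqref{grad} the oscillation of $\nabla u$ on $B_{R/2}$ is bounded by a constant of the same kind. So $u$ grows at most linearly, and we may repeat the argument with $\sigma=1$.
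\end{proof}

\section{Proof of Theorem \ref{thm2}}

In this section we prove the alternative in Theorem \ref{thm2}. Let $\mathcal G$ be the class of smooth functions $g(x,s)$ which are bounded with all their derivatives, and are $1$-periodic with mean zero in $s$. In Sections 4 and 5 we assume only that $F\in\mathcal G$; periodicity in $x$ enters only through Corollary \ref{subq}. Constants depend on $F$ only through bounds for its derivatives. This will be used in Section 6.

Let $\mathcal T(x_0,r)$ be the set of $\psi\in C_c^2(B_r(x_0))$ with $|\psi|+r|\nabla\psi|+r^2|\nabla^2\psi|\le1$. The letter $\ell$ ranges over $1,2,4,\dots$. For a smooth function $u$ with bounded Laplacian put
\[\Theta(\ell)=\sup\Big\{\ell^{2-n}\Big|\int\psi\Delta u\Big|:\ x_0\in\R^n,\ \psi\in\mathcal T(x_0,\ell)\Big\}.\]
Trivially $\Theta(\ell)\le C\ell^2$. Fix a radial mollifier $\varphi\ge0$ supported in $B_{1/4}$, and write $u_\ell=u*\ell^{-n}\varphi(\cdot/\ell)$. By Newton's theorem, $u_{2\ell}-u_\ell=\ell^{2-n}\chi(\cdot/\ell)*\Delta u$ for a fixed $\chi\in C_c^\infty(B_1)$, and $u-u_1$ is the convolution of $\Delta u$ with a fixed compactly supported $W^{1,1}$ function. Hence, in all of $\R^n$,
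\begin{equation}\label{lp}
\begin{gathered}
|\nabla^k(u_{2\ell}-u_\ell)|\le C_k\Theta(\ell)\ell^{-k}\quad(k\ge0),\\
|u-u_1|+|\nabla(u-u_1)|\le C\sup|\Delta u| .
\end{gathered}
\end{equation}

\begin{prop}\label{main}
Let $F\in\mathcal G$, and let $u$ be an entire solution of polynomial growth. Either $|u|\le C(1+|x|)^{2-\sigma}$ for some $\sigma\in(0,1]$, or there is a harmonic polynomial $P$ of degree $d\ge2$ such that $v=u-P$ satisfies \eqref{log} and
\begin{equation}\label{mainest}
\Theta(\ell)\le C,\qquad|\nabla v_\ell|\le C/\ell .
\end{equation}
In the second case $C$ depends only on $n$, $P$ and the bounds for $F$.
\end{prop}

Together with Corollary \ref{subq}, this gives the alternative in Theorem \ref{thm2}. The proof lowers the bound on $\Theta$ in several steps.

\begin{lem}\label{poly}
If $u$ has polynomial growth, $\Theta(\ell)\le K\ell^\gamma$, and $k\ge1$ is an integer larger than $\gamma$, then there is a polynomial $P$ with $|\nabla^k(u_\ell-P)|\le CK\ell^{\gamma-k}$ in $\R^n$. If $k\le2$, then $P$ is harmonic.
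\end{lem}

\begin{proof}
By \eqref{lp} the derivatives of $u_\ell$ of order at least $k$ converge uniformly as $\ell\to\infty$, those of order $k$ at the stated rate. By the growth assumption, those of high order tend to zero. So $\lim\nabla^ku_\ell=\nabla^kP$ for a polynomial $P$. The last claim follows from $|\Delta u_\ell|\le C\Theta(\ell)\ell^{-2}$.
\end{proof}

Oscillation is exploited through the following identity. Let $g\in\mathcal G$, and let $G\in\mathcal G$ satisfy $G_s=g$. If $u=P+v$ and $Y$ is a vector field with $Y\cdot\nabla P=1$ on the support of $\psi$, then $g=Y\cdot(\nabla[G(x,u)]-G_x-g\nabla v)$ there. So
\begin{equation}\label{ibp}
\int\psi g=-\int G\dv(\psi Y)-\int\psi\,Y\cdot G_x-\int\psi g\,Y\cdot\nabla v,
\end{equation}
where $g$, $G$ and $G_x$ are evaluated at $(x,u(x))$.

\begin{lem}\label{gain}
Let $u$ be as in Proposition \ref{main}. Let $d\ge2$ bound the degree of the polynomial given by Lemma \ref{poly} with $\gamma=2$ and $k=3$. Then $\Theta(\ell)\le C\ell^{2-\sigma}$, where $\sigma=\sigma(d)\in(0,1)$ and $C$ depends only on $n$, $d$ and $F$.
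\end{lem}

\begin{proof}
Let $\psi\in\mathcal T(x_0,\ell)$ and $c=1/(3d)$. We first claim that
\begin{equation}\label{crude}
\ell^{-n}\Big|\int\psi\Delta u\Big|\le C(\ell/\Lambda)^{c},\qquad\text{where }\Lambda=\sup_{B_\ell(x_0)}|\nabla u| .
\end{equation}
We may assume that $\Lambda/\ell$ is large. By \eqref{lp}, Lemma \ref{poly} and Taylor's formula, $u=P+v$ in $B_\ell(x_0)$, where $P$ is a polynomial of degree at most $d$ and $|\nabla v|\le C\ell$. For some $i$, the supremum of $|Q|$ on this ball, where $Q=\partial_iP$, is comparable to $\Lambda$. Put $t=(\ell/\Lambda)^{1/3}$. The inequalities of Markov and Remez give $|\nabla Q|\le C\Lambda/\ell$ in the ball, and show that $|Q|\le2t\Lambda$ only on a part of it of measure at most $Ct^{1/d}\ell^n$.

Let $\chi_0$ be smooth, equal to $0$ on $[-1,1]$ and to $1$ outside $[-2,2]$. Apply \eqref{ibp} with $g=f$, the test function $\psi\chi_0(Q/(t\Lambda))$, and $Y=e_i/Q$. This bounds the left side of \eqref{crude} by $Ct^{1/d}+C\ell/(t^2\Lambda)$, which proves the claim.

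Put $\epsilon=c/6$. If $\sup_{B_{4\ell}(x_0)}|\nabla u|\ge\ell^{1+\epsilon}$, then \eqref{crude} at scale $4\ell$ gives $|\int\psi\Delta u|\le C\ell^{n-c\epsilon}$. Suppose not. Let $w=u_s$, where $s$ is dyadic and comparable to $\ell^{1/3}$. In $B_{2\ell}(x_0)$ we have
\[|\nabla^2w|\le|\nabla^2u_\ell|+C\log2\ell\le C\ell^\epsilon .\]
Also, by \eqref{crude} at scale $s$,
\begin{equation}\label{where}
|\Delta w|\le C\ell^{-c/3}\quad\text{wherever}\quad|\nabla w|\ge\ell^{2/3}.
\end{equation}
To handle the region of small gradient, let $V_i$ be the truncation of $\partial_iw$ at the levels $\pm\ell^{2/3}$, let $\beta_i$ be the indicator function of $\{|\partial_iw|<\ell^{2/3}\}$, and put $\Psi=\nabla w-V$. Almost everywhere,
\begin{align*}
\mathcal N&:=\dv\Psi\dv V-\sum_{i,j}\partial_j\Psi_i\,\partial_iV_j\\
&=\dv\Psi\,\Delta w-(\dv\Psi)^2-\sum_{i,j}(1-\beta_i)\beta_j(\partial_{ij}w)^2 .
\end{align*}
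Let $\zeta\ge0$ be a standard cutoff between $B_\ell(x_0)$ and $B_{2\ell}(x_0)$. Since $\mathcal N$ is a null Lagrangian,
\[\Big|\int\zeta\mathcal N\Big|=\Big|\int\sum_jV_j\Big(\sum_i\partial_i\zeta\,\partial_j\Psi_i-\partial_j\zeta\dv\Psi\Big)\Big|\le C\ell^{n+\epsilon-1/3}.\]
By \eqref{where}, $|\dv\Psi\,\Delta w|\le C\ell^{\epsilon-c/3}$. Hence $\int_{B_\ell(x_0)}(\dv\Psi)^2\le C\ell^{n-c/6}$, and
\[\Big|\int\psi\Delta w\Big|\le\Big|\int\psi\dv\Psi\Big|+\Big|\int\nabla\psi\cdot V\Big|\le C\ell^{n-c/12}.\]
Finally $|\int\psi\Delta(u-w)|=|\int(\psi-\psi_s)\Delta u|\le Cs\ell^{n-1}$, and the lemma follows.
\end{proof}

Lemma \ref{poly} now applies with $k=2$ and gives a harmonic polynomial $P$. If $\nabla^2P=0$, then $|\nabla^2u_\ell|\le C\ell^{-\sigma}$ and $|\nabla(u-u_\ell)|\le C\ell^{1-\sigma}$. So $|\nabla u|\le C(1+|x|)^{1-\sigma}$, which gives the first case of Proposition \ref{main}. From now on $P$ has degree $d\ge2$, and in particular $n\ge2$. The linear part of $P$ is not yet determined. Until it is fixed, all constants are independent of it.

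Put $\lambda(x)=|\nabla P(x)|$, and let $\rho(x)$ be the supremum of $0$ and the radii $r$ for which $\sup_{B_r(x)}\lambda\le2\inf_{B_r(x)}\lambda$. The function $\rho$ is finite and $1$-Lipschitz, and it vanishes only on the null set $\{\nabla P=0\}$. By Markov's inequality, and because $\nabla^dP$ is a nonzero constant,
\begin{equation}\label{markov}
|\nabla^kP|\le C\lambda(x)\rho(x)^{1-k}\ \text{ in }B_{\rho(x)}(x),\qquad\lambda(x)\ge c\,\rho(x)^{d-1}.
\end{equation}

We use the following result of Naber and Valtorta \cite[Theorem 1.1]{nv}. Let $P$ be a nonconstant harmonic function whose Almgren frequency on $B_{2t}(y)$ is at most $d$; this holds on every ball for our polynomial. Let $\mathcal C_s$ be the set of $x$ for which $s^2\inf_{B_s(x)}|\nabla P|^2$ is less than $n/16$ times the mean of $|P-P(x)|^2$ over $\partial B_{2s}(x)$. Then $|\mathcal C_s\cap B_t(y)|\le C(n,d)s^2t^{n-2}$. If $x\notin\mathcal C_s$, the equivalence of norms on polynomials gives $\inf_{B_s(x)}\lambda\ge c\sup_{B_s(x)}\lambda$, and then Markov's inequality gives $\rho(x)\ge c's$. Therefore
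\begin{equation}\label{vol}
|\{\rho\le s\}\cap B_t(y)|\le C(n,d)\,s^2t^{n-2}\quad\text{for all }s,t>0,\ y\in\R^n .
\end{equation}

Given $\psi\in\mathcal T(x_0,\ell)$, take a Whitney cover of $\{\rho>0\}$ by balls $B_j=B_{r_j}(x_j)$ with $r_j=\frac1{20}\min(\ell,\rho(x_j))$ and bounded overlap, and a subordinate partition of unity. Keeping only the balls which meet $B_\ell(x_0)$, we get
\begin{equation}\label{whit}
\int\psi\Delta u=\sum_j\int\psi_j\Delta u,\qquad C^{-1}\psi_j\in\mathcal T(x_j,r_j).
\end{equation}
Boundedly many of these balls have $r_j=\ell/20$, and on the others $\rho\le21r_j$. So \eqref{vol} gives
\begin{equation}\label{count}
\sum\big\{r_j^{n-2}:\ s/2<r_j\le s,\ x_j\in B_t(y)\big\}\le Ct^{n-2}\qquad(s\le t).
\end{equation}

\begin{lem}\label{local}
Let $u=P+v$, $0<r\le\rho(x_1)/2$ and $\psi\in\mathcal T(x_1,r)$. Put $\lambda=\lambda(x_1)$ and $m^2=r^{-n}\int_{B_r(x_1)}|\nabla v|^2$. Then
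\begin{align}
\Big|\int\psi\Delta u\Big|&\le Cr^n\lambda^{-1}(r^{-1}+1+m),\label{loc1}\\
\Big|\int\psi\Delta u\Big|&\le Cr^{n-1}\lambda^{-1}(r^{-1}+m+m^2)\qquad\text{if }r\ge1 .\label{loc2}
\end{align}
\end{lem}

\begin{proof}
Take $Y=\nabla P/|\nabla P|^2$. By \eqref{markov}, $|\nabla^kY|\le C\lambda^{-1}r^{-k}$ in the ball. For $g\in\mathcal G$, and using only the bounds on $\psi$ and $\nabla\psi$, \eqref{ibp} gives
\begin{equation}\label{osc1}
\Big|\int\psi g\Big|\le Cr^n\lambda^{-1}(r^{-1}+1+m).
\end{equation}
With $g=f$ this is \eqref{loc1}. Now let $r\ge1$, so that $\lambda\ge cr$. The components of $G_x$ belong to $\mathcal G$, so we can estimate the middle term of \eqref{ibp} by \eqref{osc1}. This gives
\begin{equation}\label{osc2}
\Big|\int\psi g\Big|\le Cr^n\lambda^{-1}(r^{-1}+m).
\end{equation}
Put $T=\nabla v\otimes\nabla v-\frac12|\nabla v|^2I$, so that $\dv T=\Delta v\,\nabla v$. Multiplying the equation by $\nabla u$ yields
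\[\Delta v\,\nabla P=\nabla[F(x,u)]-F_x-\dv T .\]
Testing with $X=\psi Y$, we obtain
\begin{equation}\label{stress}
\int\psi\Delta u=-\int F\dv X-\int F_x\cdot X+\int T:\nabla X .
\end{equation}
We have $|\nabla^kX|\le C\lambda^{-1}r^{-k}$ for $k\le2$. Using \eqref{osc2} for the first two terms, we bound the three terms by constant multiples of
\[r^{n-1}\lambda^{-2}(r^{-1}+m),\qquad r^n\lambda^{-2}(r^{-1}+m),\qquad r^{n-1}\lambda^{-1}m^2 .\]
As $\lambda\ge cr\geq c$, this proves \eqref{loc2}.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{main}]
In \eqref{whit} use the trivial bound $Cr_j^n$ when $r_j<1$, and \eqref{loc2} when $r_j\ge1$. By \eqref{count},
\begin{equation}\label{boot}
\ell^{2-n}\Big|\int\psi\Delta u\Big|\le C(1+L)^2\log2\ell,\qquad L=\sup_{B_{2\ell}(x_0)}|\nabla(u-P)| .
\end{equation}
Here we are free to add any linear function to $P$.

Suppose that $\Theta(\ell)\le C\ell^{1+\beta}$ with $0<\beta<1$; by Lemma \ref{gain} this holds for $\beta=1-\sigma$. Then $|\nabla^2(u_\ell-P)|\le C\ell^{\beta-1}$ and $|\nabla(u-u_\ell)|\le C\ell^\beta$. Choosing the linear part of $P$ so that $\nabla(u_\ell-P)(x_0)=0$, we get $L\le C\ell^\beta$. Hence $\Theta(\ell)\le C\ell^{2\beta}\log2\ell$. If $\beta>1/3$, we may therefore replace $\beta$ by $(3\beta-1)/2$, which multiplies $1-\beta$ by $3/2$. After finitely many steps $\beta\le1/3$, and then $\Theta(\ell)\le C\ell^{3/4}$.

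Lemma \ref{poly} with $k=1$ now fixes the linear part of $P$. With $v=u-P$ we have $\nabla v_\ell\to0$ and, by \eqref{lp}, $|\nabla v|\le C$. So \eqref{boot} gives $\Theta(\ell)\le C\ell^{1/4}$, and \eqref{lp} gives $\osc_{B_r(x)}v\le Cr^{1/4}$ for all $x$ and all $r\ge1$.

Let $1\le r\le\rho(x_1)/2$. Let $\zeta$ be a cutoff between $B_r(x_1)$ and $B_{2r}(x_1)$, and put $\phi=\zeta^2(v-v(x_1))$. Then $|\phi|\le Cr^{1/4}$ and $|\nabla\phi|\le C$, so \eqref{ibp} gives $|\int\phi\Delta v|\le Cr^{n+1/4}/\lambda(x_1)\le Cr^{n-3/4}$. Consequently
\[\int\zeta^2|\nabla v|^2=-\int\phi\Delta v-2\int\zeta\,(v-v(x_1))\nabla\zeta\cdot\nabla v\le Cr^{n-3/4}.\]
Thus $m\le Cr^{-3/8}$ in Lemma \ref{local}, and for $\psi\in\mathcal T(x_1,r)$,
\begin{equation}\label{final}
\Big|\int\psi\Delta u\Big|\le Cr^{n-2}\,\frac{r}{\lambda(x_1)}\,r^{-3/8}\le Cr^{n-2-3/8}.
\end{equation}
The contributions of the dyadic sizes in \eqref{whit} are now summable, so $\Theta(\ell)\le C$. By \eqref{lp}, $|\nabla v_\ell|\le C/\ell$ and $|v-v_\ell|\le C\log2\ell$. Taking $\ell$ comparable to $1+|x-y|$ gives \eqref{log}.
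\end{proof}

\section{Proof of the improved estimates}

Let $u=P+v$ be as in the second case of Proposition \ref{main}. Constants have the same dependence as there. We use the following consequence of \eqref{lp}: if a function $v$ with bounded Laplacian satisfies $\nabla v_\ell\to0$ and $\Theta(\ell)\le C\ell^{-\sigma}$ for some $\sigma>0$, then $|v-v_\ell|\le C$ and $|\nabla v_\ell|\le C/\ell$, so that $\osc_{\R^n}v\le C$.

\begin{lem}\label{nonplanar}
If $P$ is not planar, then $\osc_{\R^n}v\le C$.
\end{lem}

\begin{proof}
The subspace $W=\{e:\partial_e\nabla P\equiv0\}$ has dimension at most $n-3$. Put $\mu(x)=\sum_{k=1}^d|\nabla^kP(x)|\ge c$. We claim that
\begin{equation}\label{horm}
\dist(x,W)\le C\mu(x)^N\quad\text{for some }N=N(d);
\end{equation}
compare \cite[Section 10.2]{ho}. Let $P_j$ be the homogeneous parts of $P$, and let $W_k=\{e:\partial_eP_j\equiv0\text{ for all }j\ge k\}$. Then $W_{d+1}=\R^n$ and $W_2=W$. For $k\ge2$ the map $x\mapsto\nabla^{k-1}P_k(x)$ is linear, with kernel $\{e:\partial_eP_k\equiv0\}$. It differs from $\nabla^{k-1}P(x)$ by a polynomial which is invariant under translations in $W_{k+1}$. Hence
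\[\dist(x,W_k)\le C\mu(x)+C\big(1+\dist(x,W_{k+1})\big)^d,\]
and \eqref{horm} follows by downward induction on $k$.

Consider the terms of \eqref{whit}, and write $\lambda_j=\lambda(x_j)$ and $\mu_j=\mu(x_j)$. If $r_j\ge1$, then $\lambda_j\ge c\max(\mu_j,r_j)$ by \eqref{markov}. So \eqref{final} bounds the term by $Cr_j^{n-2-1/4}\mu_j^{-1/8}$. If $r_j<1$, then $\lambda_j\ge c\mu_jr_j^{d-1}$. So \eqref{loc1} and the trivial estimate bound the term by
\[Cr_j^n\min\{1,(\mu_jr_j^d)^{-1}\}\le Cr_j^{n-1}\mu_j^{-1/d}.\]
In both cases,
\[\Big|\int\psi_j\Delta u\Big|\le Cr_j^{n-2}\min(r_j,r_j^{-1})^{1/4}\,\mu_j^{-1/(8d)} .\]

Let $t=\ell^{1/2}$. By \eqref{count}, the balls with $r_j>t$ contribute at most $C\ell^{n-2}t^{-1/4}$. By \eqref{count} and \eqref{horm}, those with $\dist(x_j,W)>t$ contribute at most $C\ell^{n-2}t^{-1/(8dN)}$. The centers of the remaining balls are covered by $C(\ell/t)^{n-3}$ balls of radius $t$. Using \eqref{count} in each of these, their contribution is at most $C(\ell/t)^{n-3}t^{n-2}=C\ell^{n-2}/t$. Thus $\Theta(\ell)\le C\ell^{-\sigma}$ for some $\sigma>0$.
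\end{proof}

Fix $\zeta\in C_c^\infty(B_1)$ with $\zeta=1$ on $B_{1/2}$, and write $\zeta^t=\zeta(\cdot/t)$.

\begin{lem}\label{plane}
Let $n=2$. The limit $\Phi=\lim_{\ell\to\infty}\int\zeta^\ell\Delta v$ exists, and the function $\tilde v=v-\frac{\Phi}{4\pi}\log(1+|x|^2)$ satisfies $\osc_{\R^2}\tilde v\le C$.
\end{lem}

\begin{proof}
In the plane $|\nabla P|$ is the modulus of a complex polynomial, so $\rho(x)\ge c|x|$ for $|x|\ge C$. Splitting $\psi$ into boundedly many pieces and using \eqref{final}, we get
\begin{equation}\label{annulus}
\Big|\int\psi\Delta v\Big|\le Cr^{-3/8}\quad\text{if }r\ge1,\ \psi\in\mathcal T(x_1,r),\ \psi=0\text{ in }B_{r/4}(0).
\end{equation}
Applied to $\zeta^{2\ell}-\zeta^\ell$, this shows that $\Phi$ exists, that $|\Phi|\le C$, and that $\int\zeta^\ell\Delta v=\Phi+O(\ell^{-3/8})$. Now $\Delta\log(1+|x|^2)=4(1+|x|^2)^{-2}$ has integral $4\pi$. So $\tilde v$ satisfies \eqref{mainest} and \eqref{annulus}, and $\int\zeta^\ell\Delta\tilde v=O(\ell^{-3/8})$.

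Given $\psi\in\mathcal T(x_0,\ell)$, choose a dyadic $t\le\ell$ comparable to $\ell^{1/2}$ and write
\[\psi=\psi(0)\zeta^t+(\psi-\psi(0))\zeta^t+\sum_{t\le s<\ell}\psi(\zeta^{2s}-\zeta^s)+\psi(1-\zeta^\ell),\]
where $s$ is dyadic. The second term is $Ct/\ell$ times an element of $\mathcal T(0,t)$, so its integral against $\Delta\tilde v$ is $O(t/\ell)$. The other terms contribute $O(t^{-3/8})$ in total. Hence $\Theta(\ell)\le C\ell^{-3/16}$ for $\tilde v$.
\end{proof}

This completes the proof of Theorem \ref{thm2}.

\section{Proof of Theorem \ref{thm3}}

For $R\ge1$ put $F^R(x,s)=\zeta^R(x)F(x,s)$. These functions belong to $\mathcal G$ with bounds independent of $R$, so the estimates of Sections 4 and 5 hold for them uniformly.

\medskip
\noindent\emph{Proof of} (a). Minimize
\[\int_{\R^n}\tfrac12|\nabla v|^2+F^R(x,P+v)\]
among all $v\in H^1_{\rm loc}(\R^n)$ with $\nabla v\in L^2(\R^n)$. The functional is unchanged when an integer is added to $v$, so we may keep the mean of $v$ over $B_1$ in $[0,1]$. The direct method gives a minimizer $v^R$. As $P$ is harmonic, $u^R=P+v^R$ is a minimal solution for the potential $F^R$.

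Since $\Delta v^R$ is bounded and $\nabla v^R\in L^2$, the gradient of $v^R$ is bounded and $\nabla v^R_\ell\to0$ as $\ell\to\infty$. So $u^R$ falls in the second case of Proposition \ref{main}, with the given polynomial $P$. Thus $v^R$ satisfies \eqref{log} uniformly in $R$. If $P$ is not planar, then $\osc v^R\le C$ by Lemma \ref{nonplanar}. If $n=2$, varying $v^R$ by constants gives $\int\Delta v^R=\int F^R_u(x,u^R)=0$, and $\osc v^R\le C$ by Lemma \ref{plane}.

By elliptic estimates a subsequence of $u^R$ converges in $C^2_{\rm loc}$ as $R\to\infty$. The limit is a minimal solution of \eqref{eq} with the same bounds. \qed

\medskip
\noindent\emph{Proof of} (b). Let $P=x_1x_2$ and $F=\frac{\varepsilon}{2\pi}\sin2\pi u$, with $0<\varepsilon\le1$. Constants below are independent of $\varepsilon$. Schauder's fixed point theorem in $C(\overline{B_R})$ gives a solution of
\[v^R(x)=\frac1{2\pi}\int\log\frac{|x-y|}{|y|}\,F^R_u\big(y,P(y)+v^R(y)\big)\,dy .\]
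The formula extends $v^R$ to $\R^2$, with $v^R(0)=0$ and $\nabla v^R\to0$ at infinity. As in (a), a subsequence converges to a function $v$ such that $u=P+v$ is a solution, $v(0)=0$, and \eqref{mainest} holds.

We follow the dependence on $\varepsilon$. Since $\Theta(\ell)\le C\min(1,\varepsilon\ell^2)$, \eqref{lp} gives $|\nabla v|\le C\sqrt\varepsilon$. The first two terms of \eqref{stress} carry a factor $\varepsilon$, so the bracket in \eqref{loc2} can be replaced by $\varepsilon(r^{-1}+m)+m^2$. The proof of \eqref{boot} then gives $\Theta(\ell)\le C\varepsilon\log2\ell$. Hence $|\nabla v|\le C\varepsilon$ and $\osc_{B_r(x)}v\le C\varepsilon r^{1/4}$ for $r\ge1$. The argument leading to \eqref{final} now gives $m\le C\varepsilon r^{-3/8}$, so \eqref{final} and \eqref{annulus} hold with an extra factor $\varepsilon$. Therefore, for every $\ell$,
\[\frac{\Phi}{\varepsilon}=\int\zeta^\ell\cos2\pi(x_1x_2+v)\,dx+O(\ell^{-3/8}).\]
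As $\varepsilon\to0$ we have $v\to0$ on $B_\ell$. By stationary phase, $\int\zeta^\ell\cos(2\pi x_1x_2)\,dx\to1$ as $\ell\to\infty$. Hence $\Phi/\varepsilon\to1$, and Lemma \ref{plane} gives the assertion with $c=\Phi/(2\pi)$. \qed

\end{document}
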